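\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\kd}{\operatorname{Kdim}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Freeness of projective coadmissible modules}
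\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a projective coadmissible module over the distribution algebra
of a compact $p$-adic Lie group is free of finite rank over an open subgroup
that does not depend on the module. For a uniform group with Lie algebra $\fg$
every such module is stably free, and it is free if its rank exceeds
$\max(1,\dim\fg/[\fg,\fg])$. Non-free modules of rank one exist for every
nonabelian uniform group, so the bound is optimal for semisimple groups and for
$\GL_n$, $n\geq2$. We also prove that projective coadmissible modules are
finitely generated for compact locally $L$-analytic groups, where $L$ is any
finite extension of $\Qp$. The main tool is a density theorem for generating
tuples over noetherian Banach algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Qp\subseteq L\subseteq K\subseteq\mathbb{C}_p$ be complete fields, with
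$L/\Qp$ finite and $K$ discretely valued, and let $G$ be a compact locally
$L$-analytic group of dimension $d$. Schneider and Teitelbaum \cite{ST} showed
that the distribution algebra $D(G,K)$ is a Fr\'echet-Stein algebra, the
projective limit of noetherian Banach algebras $D_\rho(G,K)$. Its coadmissible
modules are the duals of the admissible locally analytic representations of
$G$, and in general they are not finitely generated.

For $L=\Qp$, Z\'abr\'adi \cite[Thm.\ 3.10]{Z} proved that the projective
objects among the coadmissible modules are finitely generated. This extends
work of Gruson \cite{G} on vector bundles over open polydiscs, for which see
also \cite{Ba}. If $G$ is uniform, his proof gives $\max(r,d+2)+d+2$ generators
for a module of rank $r$. He also showed for uniform $G$ that finitely
generated projective $D_\rho(G,K)$-modules are stably free, and free from rank
$d+2$ on. Csige \cite{C} went on to study $K_0(D_\rho(G,K))$ for groups without
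elements of order $p$. Results on the Banach algebras do not determine the
projective modules over their limit. For instance, the open disc over
$\mathbb{C}_p$ carries nontrivial line bundles, although no closed disc does
\cite{L}. In the remarks after his theorem Z\'abr\'adi asks about other
Fr\'echet-Stein algebras, and notes that his computation of $K_0$ fails for
$L\neq\Qp$.

In this paper we pass from finite generation to freeness when $L=\Qp$, and we
prove finite generation for all $L$. Let $\fg$ be the Lie algebra of $G$ and
put
\begin{equation*}
m:=\dim_L\fg/[\fg,\fg],\qquad e:=\max(1,m).
\end{equation*}
Our results are the following.
\begin{enumerate}[$(i)$]
\item For every $L$ and $G$, all projective coadmissible $D(G,K)$-modules are
finitely generated. If $G$ is $L$-uniform, a module of rank $r$ needs at most
$r+e$ generators (Theorem \ref{fg}).
\item If $L=\Qp$ and $G$ is uniform, then all projective coadmissible modules
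are stably free, and those of rank greater than $e$ are free (Theorem
\ref{free}).
\item If $L=\Qp$, $G$ is arbitrary and $H$ is an open uniform subgroup, then a
coadmissible module is projective if and only if it is free of finite rank over
$D(H^p,K)$ (Corollary \ref{virt}).
\item If $L=\Qp$ and $G$ is uniform and nonabelian, then there is a projective
coadmissible module of rank one which is not free (Theorem \ref{nonfree}).
\end{enumerate}
Thus for a uniform open subgroup of a semisimple group, or of $\GL_n(\Qp)$ with
$n\geq2$, freeness fails in rank one and in no other rank. For $m\geq2$ we do
not decide what happens in the ranks $2,\dots,m$. Over a general
Fr\'echet-Stein algebra, projective objects need not be finitely generated. We
give a necessary and sufficient condition in Theorem \ref{criterion}.

The bounds do not involve $d$ because of Theorem \ref{generic}. It says in
particular that, over the Banach algebras in question, two generic elements
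have no common nonzero solution in any simple module that is infinite
dimensional over the centre of its endomorphism ring. It follows that $D(G,K)$
has stable rank at most $e+1$. This is an analogue of Stafford's theorem on
Weyl algebras \cite{St1}, and of the results of Sudo and Takai \cite{SuT} on
$C^*$-algebras of Lie groups, but the proof is different. The other ingredients
are Artin induction, which replaces the computation of $K_0$ when $L\neq\Qp$,
and a description of $K_1(D_\rho(G,K))$, which allows us to glue bases. The use
of elementary matrices in a Mittag-Leffler argument comes from \cite{G,Z}.

\section{Preliminaries and basic notations}

We write $o_K$, $\pi$ and $k$ for the ring of integers, a uniformizer and the
residue field of $K$, and $\varpi$ for a uniformizer of $L$. Put $q=p$ for odd
$p$ and $q=4$ for $p=2$. Modules are left modules, and noetherian rings are
noetherian on both sides.

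We use the following facts from \cite[\S\S2--3]{ST}. Finitely generated modules
over a noetherian Banach algebra are canonically Banach spaces, with closed
submodules and continuous homomorphisms. The generating $s$-tuples of such a
module $M$ form an open subset of $M^s$, by the open mapping theorem. If
$A=\varprojlim A_n$ is Fr\'echet-Stein, then $M\mapsto(M_n)_n$, where
$M_n:=A_n\otimes_AM$, is an exact equivalence from the abelian category of
coadmissible modules to that of coherent sheaves, and $M\to M_n$ has dense
image. Finitely presented modules are coadmissible. In particular, a finite
tuple generates $M$ if it generates every $M_n$. A \emph{projective
coadmissible module} is a projective object of this category.

A tuple in a ring $R$ is \emph{unimodular} if it generates $R$ as a left ideal.
We write $\sr R\leq s$ if for every unimodular $(v_1,\dots,v_{s+1})$ there are
$c_i\in R$ such that $(v_i+c_iv_{s+1})_{i\leq s}$ is unimodular. Let $\E_t(R)$
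be the group generated by the elementary $t\times t$ matrices. If $\sr R\leq
s$, then by the theorems of Bass and Vaserstein (\cite[Ch.\ 11]{MR}, \cite{V}):
\begin{enumerate}[(S1)]
\item if $P\oplus R^j\cong R^{t+j}$ and $t\geq s$, then $P\cong R^t$;
\item for $t\geq s+1$ the kernel of $\GL_t(R)\to K_1(R)$ is $\E_t(R)$.
\end{enumerate}

An open subgroup $H\leq G$ is \emph{$L$-uniform} if it is uniform and
$\fh:=\log H$ is an $o_L$-submodule of $\fg$. Then $[\fh,\fh]\subseteq q\fh$.
We fix a normal subgroup of this kind \cite[Cor.\ 4.4]{S}, taking $H=G$ when
$G$ is assumed $L$-uniform, and put $H_n:=H^{p^n}=\exp(p^n\fh)$. Let $\lambda$
be the first power of $\varpi$ of absolute value less than $p^{-1/(p-1)}$, so
that
\begin{equation}\label{lambda}
p^{-1/(p-1)}|\varpi|\leq|\lambda|<p^{-1/(p-1)},\qquad |q|\leq|\lambda|.
\end{equation}
For $n\geq1$ put $\rho_n:=|\lambda|^{1/p^n}$.

We recall the Fr\'echet-Stein structure belonging to these radii
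(\cite[\S\S4--5]{ST}, \cite[\S3]{S}). Choose a $\mathbb{Z}_p$-basis $(x_i)$ of
$\fh$ and put $h_i=\exp(x_i)$ and $b_i=h_i-1$. The locally $\Qp$-analytic
distributions on $H$ are series $\sum c_\alpha\mathbf{b}^\alpha$, and
$x_i=\log(1+b_i)$. The norm $\|\sum c_\alpha\mathbf{b}^\alpha\|_n=
\sup|c_\alpha|\rho_n^{|\alpha|}$ is multiplicative. Its graded ring is the
commutative polynomial ring over $\gr K=k[\sigma(\pi)^{\pm1}]$ in the principal
symbols $X_i=\sigma(b_i)$. One extends the norm to $G$ by means of coset
representatives, passes to the quotient $D(G,K)$, and completes. We call the
result $A_n(G)$, or $A_n$. Then $D(G,K)=\varprojlim A_n$.

We shall use twice that, for $l\geq1$,
\begin{equation}\label{binom}
\Bigl|\binom{p^l}{j}\Bigr|\tau^j\leq\tau^{p^l}\quad(1\leq j\leq p^l)
\qquad\text{if}\quad p^{-p/(p-1)}\leq\tau^{p^l}<1 .
\end{equation}
Indeed, if $j$ has valuation $l-u$, then the binomial coefficient has absolute
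value $p^{-u}$, while $\tau^{p^l-j}\geq\tau^{p^l-p^{l-u}}\geq
p^{-(1-p^{-u})p/(p-1)}\geq p^{-u}$.

The lattice $\cL_n:=o_K\otimes_{o_L}\lambda^{-1}p^n\fh$ in
$\fg_K:=K\otimes_L\fg$ satisfies $[\cL_n,\cL_n]\subseteq p\cL_n$. Let $U_n^0$
be the $\pi$-adic completion of its enveloping algebra, and let
$U_n:=U_n^0[1/p]$, with unit ball $U_n^0$. Then $U_n^0/\pi=k[Y_1,\dots,Y_d]$.
The next lemma is a form of a theorem of Frommer and Kohlhaase
\cite[Thm.\ 1.4.2]{Ko}.

\begin{lem}\label{crossed}
The closure of $U(\fg_K)$ in $A_n$ is $U_n$. We have $H_n\subseteq1+\pi U_n^0$
and $A_n=\bigoplus_{g\in G/H_n}U_ng$. In particular, $A_n^0:=\bigoplus U_n^0g$
is a $\pi$-adically complete noetherian ring with $A_n=A_n^0[1/p]$.
\end{lem}
\begin{proof}
Consider first the locally $\Qp$-analytic distributions on $H$. By
\eqref{binom}, $h_i^{p^n}-1$ has norm $|\lambda|$, and its symbol is a monic
polynomial of degree $p^n$ in $X_i$. By \eqref{lambda},
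$p^nx_i=\log(h_i^{p^n})$ has the same symbol. Put $y_i=\lambda^{-1}p^nx_i$.
Then $\|y_i\|_n=1$, and the monomials $\mathbf{y}^\alpha\mathbf{b}^\beta$ with
$0\leq\beta_i<p^n$ form an orthogonal basis. These $\mathbf{b}^\beta$ have the
same span as the $\mathbf{h}^\beta$, which represent $H/H_n$. This gives the
decomposition for $H$, and hence for $G$, with $o_K\otimes_{\mathbb{Z}_p}
\lambda^{-1}p^n\fh$ in place of $\cL_n$. We obtain $A_n$ by dividing by the
ideal generated by the $G$-stable Lie ideal $\Ker(K\otimes_{\Qp}\fg\to\fg_K)$
\cite[Lemma 5.1]{S}, and this turns that lattice into $\cL_n$. Finally,
$H_n\subseteq\exp(\lambda\cL_n)$.
\end{proof}

\section{Modules over Fr\'echet-Stein algebras}

In this section $A=\varprojlim A_n$ is any Fr\'echet-Stein algebra and $M$ is a
coadmissible $A$-module. Tuples are written as columns.

\begin{lem}\label{ML}
Let $\emptyset\neq O_n\subseteq W_n\subseteq M_n^s$, where $W_n$ is open and
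$O_n$ lies in the closure of the image of $O_{n+1}$. Then some element of $M^s$
maps into $W_n$ for all $n$. This applies in particular if all $O_n=W_n$ are
open and dense.
\end{lem}
\begin{proof}
Scale the norms so that the transition maps are contractive. Choose inductively
$y_n\in O_n$ and positive numbers $\varepsilon_n$ decreasing to $0$, such that
the closed ball of radius $\varepsilon_n$ about $y_n$ lies in $W_n$ and
contains the image of $y_{n+1}$. The images of the $y_j$ converge in each of
these balls, and the limits are compatible.
\end{proof}

\begin{lem}\label{glue}
Suppose that $\beta_n\in M_n^t$ generates $M_n$ and that $\beta_{n+1}$ maps
into $\E_t(A_n)\beta_n$, for all $n$. Then $M$ is generated by $t$ elements.
\end{lem}
\begin{proof}
As in \cite[Lemma 3.9]{Z}, $\E_t(A_{n+1})$ has dense image in $\E_t(A_n)$,
since one can approximate each elementary factor. Apply Lemma \ref{ML} to
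$O_n=\E_t(A_n)\beta_n$ and the set $W_n$ of all generating tuples.
\end{proof}

\begin{thm}\label{criterion}
The module $M$ is finitely generated if and only if there is an $s$ such that
every $M_n$ is generated by $s$ elements. In this case $2s$ elements generate
$M$.
\end{thm}
\begin{proof}
Necessity is clear. If $y,y'\in M_n^s$ both generate $M_n$, then elementary
operations take $(y,0)$ successively to $(y,y')$, $(y',y')$ and $(y',0)$. So
Lemma \ref{glue} applies to $\beta_n=(y_n,0)$, for any generating tuples
$y_n\in M_n^s$.
\end{proof}

\begin{rem}
For relative annuli a criterion of this kind is in \cite[\S2.1]{KPX}. The
condition is not automatic for projective objects. Over $A=\prod_{i\geq1}K$,
with $A_n=K^n$, every coadmissible module is a projective object, but
$\prod_iK^i$ is not finitely generated.
\end{rem}

For $D(G,K)$ the next statement is the first step in the proof of
\cite[Thm.\ 3.10]{Z}. The argument there treats the groups $\Hom(P,M)$ as
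coadmissible modules. They have no natural module structure when $A$ is
noncommutative, so we argue differently.

\begin{pro}\label{local}
If $P$ is a projective coadmissible $A$-module, then each $P_n$ is a projective
$A_n$-module.
\end{pro}
\begin{proof}
It suffices to find a surjection $F\to P$ with $F$ coadmissible and $F_n$ free.
For $j\geq n$ we construct a finitely presented $A$-module $F^{(j)}$ and a map
$\varphi^{(j)}\colon F^{(j)}\to P$ that becomes surjective over $A_j$. We take
$F^{(n)}$ free.

Given $\varphi^{(j)}$, choose finitely many $z_i\in P$ that generate $P_{j+1}$.
The left ideal $I=\{a\in A: az_i\in\im\,\varphi^{(j)}\}$ is coadmissible and
has $I_j=A_j$. So it has dense image in $A_j$, and contains an element $u_i$
that becomes a unit there. Write $u_iz_i=\varphi^{(j)}(y_i)$. Define
$F^{(j+1)}$ by adjoining to $F^{(j)}$ generators $\xi_i$ with relations
$u_i\xi_i=y_i$, and send $\xi_i$ to $z_i$. The map $F^{(j)}\to F^{(j+1)}$
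becomes an isomorphism over $A_j$. Hence the modules $A_j\otimes_AF^{(j)}$ form
a coherent sheaf, and we let $F$ be its module of global sections.
\end{proof}

\section{The groups $K_0$ and $K_1$ of the Banach algebras}

\subsection{Filtrations}

The assertion about $K_0$ in the following lemma is essentially
\cite[Prop.\ 3.5]{Z}.

\begin{lem}\label{K}
Let $R$ be a Banach $K$-algebra whose norm takes its nonzero values in a
discrete subgroup of $\mathbb{R}_{>0}$. Suppose that $\gr R$ is a commutative
polynomial ring over $\gr K$ in finitely many homogeneous variables. Then
$K_0(R)=\mathbb{Z}[R]$, and every element of $K_1(R)$ is the class of some $cu$
with $c\in K^\times$ and $\|u-1\|<1$.
\end{lem}
\begin{proof}
Index the norm filtration $(F^i)$ by $\mathbb{Z}$, and let $w$ be the degree of
$\pi$. Let $\cA\subseteq M_w(R)$ be the ring of matrices with $a_{ij}\in
F^{j-i}$, and let $\epsilon_i$ $(i\in\mathbb{Z}/w)$ be its diagonal matrix
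units. Let $\Pi$ be the matrix whose nonzero entries are $\Pi_{i+1,i}=1$ for
$1\leq i<w$ and $\Pi_{1,w}=\pi$. Then
\begin{equation*}
\Pi\cA=\cA\Pi=(F^{1+j-i})_{i,j},\qquad\Pi^w=\pi,\qquad
\Pi\epsilon_i=\epsilon_{i+1}\Pi,\qquad\cA[1/\pi]=M_w(R).
\end{equation*}
The modules over $\bar\cA:=\cA/\Pi\cA=(\gr^{j-i}R)_{i,j}$ are equivalent to
the graded $\gr R$-modules. So $\bar\cA$ is noetherian of finite global
dimension, and so is the $\Pi$-adically complete ring $\cA$. The total degree
in the variables is a nonnegative grading of $\bar\cA$ with degree zero part
$k^w$. By \cite[\S6, Thm.\ 7]{Q}, the maps $K_i(k^w)\to K_i(\bar\cA)$ are
isomorphisms. Thus $K_0(\bar\cA)$ and $K_0(\cA)$ are both $\mathbb{Z}^w$, with
bases given by the $\epsilon_i$. Localization and d\'evissage \cite[\S5]{Q}
give an exact sequence
\begin{equation*}
K_1(\cA)\to K_1(R)\overset{\partial}{\to}K_0(\bar\cA)\to K_0(\cA)\to
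K_0(R)\to0 .
\end{equation*}
The third map sends $[\bar\cA\epsilon_i]$ to
$[\cA\epsilon_i]-[\cA\epsilon_{i+1}]$. Its cokernel is $\mathbb{Z}$, which
gives $K_0(R)$. Its kernel is generated by $[\bar\cA]=\pm\partial[\Pi]$, and
$[\Pi]=[\pm\pi]$ in $K_1(R)$.

Since $K_1(\bar\cA)=(k^\times)^w$ and $\Pi$ lies in the Jacobson radical,
$K_1(\cA)$ is generated by the diagonal matrices over $o_K^\times$ and by
$1+\Pi\cA$. Gaussian elimination over $R$ turns a matrix in $1+\Pi\cA$ into a
diagonal matrix with entries in $1+F^1$. So $K_1(R)$ is the image of the group
$K^\times(1+F^1)$.
\end{proof}

\subsection{Artin induction}

We say that a finitely generated projective $R$-module $P$ has \emph{constant
rank} $r\in\mathbb{N}_0$ if $P^N\oplus R^j\cong R^{Nr+j}$ for some $N\geq1$ and
$j\geq0$. For $L\neq\Qp$, Lemma \ref{K} does not apply to $A_n$. It does apply
to sufficiently many subalgebras.

\begin{lem}\label{cyclic}
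For $g\in H$ let $B\subseteq A_n$ be the subalgebra generated by $U_n$ and $g$.
Then $K_0(B)=\mathbb{Z}[B]$.
\end{lem}
\begin{proof}
Let $p^l$ be the order of $g$ modulo $H_n$. If $l=0$, then $B=U_n$ and Lemma
\ref{K} applies. Otherwise $p^l\log g\in p^n\fh\setminus p^{n+1}\fh$. Hence
$g^{p^l}=\exp(\lambda'y_1)$, where $y_1$ belongs to a basis $y_1,\dots,y_d$ of
$\cL_n$, and $\lambda'=\lambda\varpi^a$ with $a\geq0$ and
$|\varpi^{a+1}|\geq|p|$. By \eqref{lambda},
\begin{equation*}
p^{-p/(p-1)}\leq|\lambda'|<p^{-1/(p-1)},\qquad
\tau:=|\lambda'|^{1/p^l}\geq p^{-1/(p-1)}>|q| .
\end{equation*}
Put $b=g-1$, and give $B=\bigoplus_{0\leq j<p^l}U_nb^j$ the norm
$\|\sum u_jb^j\|=\max\|u_j\|\tau^j$. The relation
\begin{equation}\label{rel}
(1+b)^{p^l}-1=\exp(\lambda'y_1)-1
\end{equation}
and \eqref{binom} show that $\|b^{p^l}\|\leq\tau^{p^l}$. For $u\in U_n$ and
$u'=gug^{-1}$ we have $bu=u'b+(u'-u)$. Moreover $\|u'-u\|\leq|q|\,\|u\|$,
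because $\mathrm{Ad}(g)\equiv1$ modulo $q$ on $\cL_n$. So left multiplication
by $b$ has operator norm at most $\tau$, and the norm is submultiplicative.
Since $|q|<\tau$, the ring $\gr B$ is commutative.

It is free over $\gr U_n=(\gr K)[Y_1,\dots,Y_d]$ on the powers $X^j$,
$0\leq j<p^l$, of $X=\sigma(b)$. By \eqref{rel}, $\sigma(\lambda')Y_1$ is a
monic polynomial of degree $p^l$ in $X$ over $\gr K$. Therefore
$\gr B=(\gr K)[X,Y_2,\dots,Y_d]$, and Lemma \ref{K} applies again.
\end{proof}

\begin{pro}\label{rank}
If $G$ is $L$-uniform, then every finitely generated projective $A_n$-module
$P$ has constant rank $\dim_K(K\otimes_{A_n}P)$.
\end{pro}
\begin{proof}
Put $\Gamma=G/H_n$. If $V$ is a representation of $\Gamma$ over $K$, then
$V\otimes_KP$ is an $A_n$-module, with $G$ acting diagonally and $U_n$ acting
on $P$. For a cyclic subgroup $\Delta\leq\Gamma$ put
$B_\Delta=\bigoplus_{g\in\Delta}U_ng$. Then $P$ is finitely generated and
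projective over $B_\Delta$, and
$K[\Gamma/\Delta]\otimes_KP\cong A_n\otimes_{B_\Delta}P$. By Lemma
\ref{cyclic}, the class of this module lies in $\mathbb{Z}[A_n]$.

By Artin's induction theorem, $|\Gamma|$ times the trivial representation is an
integral combination of the $K[\Gamma/\Delta]$. Hence $|\Gamma|[P]=t[A_n]$ for
some integer $t$. The augmentation shows that
$t=|\Gamma|\dim_K(K\otimes_{A_n}P)$.
\end{proof}

\section{Generic generators and the stable rank}

\subsection{Families of submodules}

In this subsection $R=R^0[1/\pi]$, where $R^0$ is any $\pi$-adically complete,
$\pi$-torsion-free noetherian $o_K$-algebra. In each finitely generated
$R$-module $M$ we fix a finitely generated $R^0$-lattice $M^0$. For a submodule
$N\subseteq M$ let $\overline N$ be the image of $N\cap M^0$ in the noetherian
module $M^0/\pi M^0$. By Nakayama's lemma,
\begin{equation}\label{nak}
N'\subseteq N\ \text{ and }\ \overline{N'}=\overline N\quad\Longrightarrow\quad
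N'=N .
\end{equation}

Let $\Omega$ be a nonempty open subset of a Banach space. To \emph{shrink}
$\Omega$ means to replace it by a nonempty open subset. Differentiability is
meant in the sense of Fr\'echet, with the operator norm on spaces of linear
maps. A \emph{section} of a family $(N_f)_{f\in\Omega}$ of submodules of $M$ is
a differentiable map $f\mapsto y_f\in M$ with $y_f\in N_f$. The family is
\emph{smooth} if every element of every $N_f$ is the value at $f$ of a section.

\begin{lem}\label{family}
Let $(N_f)$ be a smooth family of submodules of $M$, and let
$\Phi_f\colon F\to M$ be a differentiable family of homomorphisms of finitely
generated $R$-modules. After shrinking $\Omega$ the following hold.
\begin{enumerate}[$(i)$]
\item If a section of the family vanishes at $f$, then its derivative at $f$
takes values in $N_f$.
\item The family $(\Phi_f^{-1}(N_f))$ is smooth.
\end{enumerate}
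\end{lem}
\begin{proof}
We first show that, after shrinking, there is a differentiable family of
continuous $K$-linear maps $\Psi_f\colon M\to F$ with
\begin{equation}\label{quasi}
\Phi_f\Psi_f\Phi_f=\Phi_f .
\end{equation}
Choose $f_0$ such that $\overline{\im\,\Phi_{f_0}}$ is maximal, and put
$I=\im\,\Phi_{f_0}$. As $K$ is discretely valued, there are a $K$-linear
projection $\mathrm{pr}\colon M\to I$ preserving $M^0$, and a continuous
$K$-linear section $\iota\colon I\to F$ of $\Phi_{f_0}$. For $f$ near $f_0$,
the map $(\Phi_f-\Phi_{f_0})\iota$ sends $I\cap M^0$ into $\pi M^0$. Then
$\mathrm{pr}\,\Phi_f\iota$ is an automorphism of $I$. Also
$\overline{\im\,\Phi_f}\supseteq\overline I$, and equality holds by maximality.
Since $\mathrm{pr}$ induces the identity on $\overline I$, it is injective on
$\im\,\Phi_f$. So $\Psi_f=\iota(\mathrm{pr}\,\Phi_f\iota)^{-1}\mathrm{pr}$
satisfies \eqref{quasi}.

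Next choose $f_1$ such that $\overline{N_{f_1}}$ is maximal, and sections
$y_1,\dots,y_l$ whose values at $f_1$ lie in $M^0$ and generate
$\overline{N_{f_1}}$. They are constant modulo $\pi M^0$ near $f_1$. By
maximality and \eqref{nak} they generate $N_f$ there. So, after shrinking,
$N_f$ is the image of a differentiable family $\Theta_f\colon R^l\to M$.

Applying \eqref{quasi} to $\Theta_f$, we obtain a differentiable family of
projections $\eta_f$ onto $N_f$. Differentiating $y_f=\eta_fy_f$ gives $(i)$.
Applying \eqref{quasi} to $(\Phi_f,-\Theta_f)\colon F\oplus R^l\to M$, we
obtain a differentiable family of projections onto the kernels of these maps.
So the kernels form a smooth family, and so do their images
$\Phi_f^{-1}(N_f)$ in $F$.
\end{proof}

Call a simple $R$-module $S$ \emph{small} if it is finite dimensional over some
field $C$ with $K\subseteq C\subseteq\End_R(S)$. We identify a tuple $f\in P^s$
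with the map $R^s\to P$, $x\mapsto\sum x_if_i$. The chain of ideals in the next
proof is similar to the Wong sequences of linear algebra \cite{IKQS}, and the
last step uses Martindale's extended centroid \cite{Ma}.

\begin{thm}\label{generic}
Let $P$ be a projective $R$-module of constant rank $r$, and let $s>r$. For all
$f$ in a countable intersection of dense open subsets of $P^s$, every simple
quotient of $\Coker(f)$ is small.
\end{thm}
\begin{proof}
For $f\in P^s$ define two-sided ideals $T_j(f)$ as follows. Put $T_0(f)=0$,
and let $T_{j+1}(f)$ be generated by the coordinates of the elements of
\begin{equation*}
X_j(f):=\{x\in R^s: f(x)\in T_j(f)P\}.
\end{equation*}
These ideals increase, so they become equal to some $T_\infty$. Then $f$ embeds
$(R/T_\infty)^s$ in $P/T_\infty P$. As $P$ has constant rank $r<s$, some free
module over the noetherian ring $R/T_\infty$ embeds in a free module of smaller
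finite rank. Hence $T_\infty=R$.

Suppose that $T_j$ is a smooth family on some open set. Then so is $T_jP$.
After shrinking, both satisfy Lemma \ref{family}$(i)$ and $X_j$ is smooth, so
that $T_{j+1}$ is smooth too. Let $W_j$ be the union of the open sets on which
all this holds for the index $j$. By induction, $W_j$ is dense in $P^s$.

Now let $f\in\bigcap_jW_j$, and let $\varphi\colon P\to S$ be a surjection onto
a simple module with $\varphi\circ f=0$. Let $j$ be the largest index for which
$T:=T_j(f)$ annihilates $S$. There are $x\in X_j(f)$ and an index $i_0$ with
$x_{i_0}S\neq0$. Write $f(x)=\sum_at_ay_a$, a finite sum with $t_a\in T$ and
$y_a\in P$.

For $v\in P^s$ let $\partial_v$ be the derivative at $f$ in the direction $v$.
Extend $t\in T$ to a section $\tilde t$ of $T_j$ near $f$, and put
$\theta_v(t):=\partial_v\tilde t+T$. By Lemma \ref{family}$(i)$ this does not
depend on $\tilde t$. Consequently $\theta_v\colon T\to R/T$ is a homomorphism
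of \emph{bimodules}. Extend $x$ to a section $\tilde x$ of $X_j$. Then
$f'\mapsto f'(\tilde x_{f'})-\sum_a\tilde t_{a,f'}y_a$ is a section of $T_jP$
vanishing at $f$. Hence
\begin{equation*}
\sum_ix_iv_i+f(\partial_v\tilde x)-\sum_a(\partial_v\tilde t_a)y_a\in TP .
\end{equation*}
Applying $\varphi$, we obtain
\begin{equation}\label{key}
\sum_ix_i\varphi(v_i)=\sum_a\theta_v(t_a)\varphi(y_a)
\qquad\text{for all }v\in P^s .
\end{equation}

Let $R'$ be the prime noetherian ring $R/\mathrm{Ann}(S)$, let $Q$ be its
simple artinian ring of fractions, and let $C$ be the centre of $Q$. The action
of $R'$ on $S$ extends to the subring $CR'$ of $Q$. Indeed, for $c\in C$ the
two-sided ideal $\mathfrak a=\{a\in R':ca\in R'\}$ is nonzero, so
$S=\mathfrak aS$, and one puts $c\sum a_iz_i=\sum(ca_i)z_i$ for
$a_i\in\mathfrak a$ and $z_i\in S$. This is well defined and respects the
relations in $CR'$, because a nonzero ideal of $R'$ annihilates no nonzero
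element of $S$. In particular $C\subseteq\End_R(S)$.

We claim that the bimodule homomorphisms $T\to Q$ form a finite dimensional
$C$-vector space. Let $\theta_1,\dots,\theta_l$ be linearly independent ones,
and let $V\subseteq Q^l$ be the left $Q$-span of the image of
$(\theta_1,\dots,\theta_l)$. It is stable under right multiplication by $R'$.
A regular element of $R'$ acts injectively on $V$, hence bijectively, as $V$
has finite length. So $V$ is a $Q$-subbimodule. A proper subbimodule of $Q^l$
is killed by a nonzero linear form with coefficients in $C$, so $V=Q^l$.
Therefore $l$ is at most the number of generators of the left ideal $T$, and
the claim follows.

By the claim, the right hand side of \eqref{key} stays in a finite dimensional
$C$-subspace of $S$. The left hand side takes every value in $x_{i_0}S$. So the
elements $a\in R'$ with $\dim_CaS<\infty$ form a nonzero two-sided ideal. If
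$a_1,\dots,a_h$ generate it as a right ideal, then $S=\sum a_iS$, which is
finite dimensional over $C$.
\end{proof}

\subsection{Small simple modules}

We return to $R=A_n(G)$, where $G$ is any compact locally $L$-analytic group.
The previous subsection applies to $R$ by Lemma \ref{crossed}.

\begin{lem}\label{small}
There are two-sided ideals $J_1,J_2,\dots$ of $R$ with the following
properties. Every small simple module is annihilated by some $J_l$, and every
$R/J_l$ is a finite module over a central noetherian $K$-subalgebra of Krull
dimension at most $m$.
\end{lem}
\begin{proof}
Let $\fn=[\fg_K,\mathrm{rad}\,\fg_K]$. By \cite[I, \S\S5--6]{Bo}, $\fn$ acts
nilpotently on every finite dimensional representation of $\fg_K$ over an
extension field, and $\fg_K/\fn=\mathfrak s\times\mathfrak z$, where
$\mathfrak s=[\fg_K,\fg_K]/\fn$ is semisimple and $\mathfrak z$ is central.
Over $\overline K$ there are only finitely many simple $\mathfrak s$-modules of
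dimension at most $l$. So $U(\mathfrak s)$ acts on their sum through a finite
dimensional semisimple $K$-algebra $F_l$. Let $J_l$ be generated by the kernel
of $U([\fg_K,\fg_K])\to F_l$.

Let $S$ be small, of dimension $l$ over $C$. The subspace annihilated by $\fn$
is nonzero, closed, and stable under $\fg$ and $G$. So it is an $R$-submodule,
and equals $S$. By Weyl's theorem, $J_lS=0$.

Now let $U'=U_n/\mathfrak b$ be the image of $U_n$ in $R/J_l$. Let $F$ be the
image of $F_l$ in $U'$, and let $Z'$ be the centralizer of $F$ in $U'$. The
image of $\mathfrak z$ and the centre $Z(F)$ of $F$ are central in $U'$. As $F$
is an Azumaya algebra over $Z(F)$, we have $U'=F\otimes_{Z(F)}Z'$. The closed
subalgebra $F\otimes_{Z(F)}Z(U')$ contains the dense image of $U(\fg_K)$. So
$Z'$ is the centre of $U'$, and its ideals embed in the left ideals of $U'$. In
particular $Z'$ is noetherian.

Choose a basis of $\cL_n$ in which $d-m$ members lie in $[\fg_K,\fg_K]$. Each
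of these is algebraic over $K$ in $U'$. So $\overline{\mathfrak b}$ contains a
nonzero polynomial in each of the corresponding $d-m$ variables $Y_i$. By
\eqref{nak}, reduction is strictly increasing on left ideals. Hence the Krull
dimensions \cite[Ch.\ 6]{MR} satisfy
\begin{equation*}
\kd Z'\leq\kd U'\leq\kd k[Y_1,\dots,Y_d]/\overline{\mathfrak b}\leq m .
\end{equation*}

The finite group $\Gamma=G/H_n$ acts on $Z'$ by conjugation, and
$Z:=(Z')^\Gamma$ is central in $R/J_l$. Let $B$ be the noetherian skew group
ring of $\Gamma$ over $Z'$, and let $\epsilon\in B$ be the averaging
idempotent. Then $Z'\cong\epsilon B$ is a noetherian module over
$Z\cong\epsilon B\epsilon$. So $Z$ is noetherian of the same dimension as $Z'$,
and $Z'$, $U'$ and $R/J_l$ are all finite over $Z$.
\end{proof}

The next lemma is the argument of Forster and Swan \cite{Sw}, with attention
paid to the topology.

\begin{lem}\label{swan}
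Let $B$ be a Banach $K$-algebra which is finite over a central noetherian
$K$-subalgebra $Z$ of dimension at most $m$. Let $P$ be a projective $B$-module
of constant rank $r$. If $s\geq r+m$, then the generating tuples are dense in
$P^s$.
\end{lem}
\begin{proof}
For a finitely generated $B$-module $M$ and a prime $\fq$ of $Z$, let $M(\fq)$
be the fibre of $M$ over the residue field of $\fq$. Let $\mu_\fq(M)$ be its
minimal number of generators over $B(\fq)$. Put
\begin{equation*}
\nu(M):=\max\{\mu_\fq(M)+\dim Z/\fq\,:\,M(\fq)\neq0\},\qquad\nu(0):=0 .
\end{equation*}
The Krull-Schmidt theorem gives $P(\fq)\cong B(\fq)^r$, so $\nu(P)\leq r+m$. By
induction it suffices to show that, for $M\neq0$, the elements $x$ with
$\nu(M/Bx)<\nu(M)$ are dense in $M$.

The sets $\{\fq:\mu_\fq(M)\geq i\}$ are closed, and the maximum can be attained
only at their generic points. So it is attained at finitely many primes
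$\fq_1,\dots,\fq_h$, and we have to lower $\mu$ at each of them. For this it is
enough that $x$ can replace the first member of a fixed shortest generating
tuple of $M(\fq_i)$. This holds whenever a certain nonzero polynomial function
$\psi_i$ on $M(\fq_i)$, namely a minor, does not vanish at $x$.

Since $M$ spans $M(\fq_i)$ and $K$ is infinite, there is $z_i\in M$ with
$\psi_i(z_i)\neq0$. For any $x\in M$, the functions
$\psi_i(x+\sum_jc_j(z_j-x))$ are then nonzero polynomials in $c\in K^h$. They
are simultaneously nonzero at points arbitrarily close to $0$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{dense}
Let $P$ be a projective $A_n(G)$-module of constant rank $r$. If $s\geq r+e$,
then the generating tuples are open and dense in $P^s$.
\end{thm}
\begin{proof}
By Lemmas \ref{small} and \ref{swan}, the tuples that generate $P/J_lP$ form a
dense open subset of $P^s$ for each $l$. By Baire's theorem, the tuples $f$
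that lie in all these subsets and satisfy Theorem \ref{generic} are dense. For
such an $f$ the finitely generated module $\Coker(f)$ has no simple quotient,
so it is zero.
\end{proof}

The passage from density to stable rank follows an idea of Rieffel \cite{R}.

\begin{cor}\label{sr}
For every compact locally $L$-analytic group $G$ we have $\sr A_n\leq e+1$ and
$\sr D(G,K)\leq e+1$.
\end{cor}
\begin{proof}
Put $s=e+1$, and let $(v_1,\dots,v_{s+1})$ be unimodular over $A_n$. Write
$v=(v_i)_{i\leq s}$. The set $W_n$ of all $c\in A_n^s$ for which $v+cv_{s+1}$
is unimodular is open. We show that it is dense.

After replacing $v$ by $v+c_0v_{s+1}$, it suffices to find points of $W_n$ near
$0$. Choose $u_j$ with $\sum_{j\leq s+1}u_jv_j=1$. By Theorem \ref{dense} there
are arbitrarily small $\delta\in A_n^s$ such that $v+\delta$ is unimodular.
With $B=(\delta_iu_j)_{i,j\leq s}$ we have
$v+\delta=(1+B)v+\delta u_{s+1}v_{s+1}$. So the small vector
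$(1+B)^{-1}\delta u_{s+1}$ lies in $W_n$.

This proves the first assertion. If the $v_i$ are unimodular over $D(G,K)$,
then Lemma \ref{ML} gives a $c\in D(G,K)^s$ that maps into every $W_n$. This
proves the second.
\end{proof}

\section{Projective coadmissible modules}

\subsection{Finite generation}

The \emph{rank} of a projective coadmissible module $P$ over an $L$-uniform
group $H$ is $\dim_K(K\otimes_{D(H,K)}P)$.

\begin{thm}\label{fg}
Let $G$ be a compact locally $L$-analytic group and $P$ a coadmissible
$D(G,K)$-module. The following are equivalent.
\begin{enumerate}[$(i)$]
\item $P$ is a projective object in the category of coadmissible modules.
\item $P_n$ is a projective $A_n$-module for every $n$.
\item $P$ is a finitely generated projective $D(G,K)$-module.
\end{enumerate}
If they hold and $P$ has rank $r$ over an open $L$-uniform subgroup $H$, then
$r+e$ elements generate $P$ over $D(H,K)$.
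\end{thm}
\begin{proof}
Clearly $(iii)$ implies $(i)$, and $(i)$ implies $(ii)$ by Proposition
\ref{local}. Assume $(ii)$, and let $H$ first be the normal subgroup used to
define $A_n$. As $A_n(G)$ is finite and free over $A_n(H)$, the $P_n$ form a
coherent sheaf of projective $A_n(H)$-modules. They have constant rank $r$ by
Proposition \ref{rank}. By Theorem \ref{dense} and Lemma \ref{ML}, $P$ is
generated over $D(H,K)$ by $s=r+e$ elements.

Let $N$ be the kernel of the resulting surjection $D(G,K)^s\to P$. The
splittings of $A_n^s\to P_n$ form an affine space over the Banach space
$\Hom_{A_n}(P_n,N_n)$. The transition maps between these spaces have dense
image, because $P_{n+1}$ is a summand of a free module of finite rank.
Successive approximation, as in Lemma \ref{ML}, gives a compatible system of
splittings. This proves $(iii)$.

Property $(iii)$ passes to open subgroups. So the bound for an arbitrary
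$L$-uniform $H$ follows by taking $G=H$.
\end{proof}

\subsection{Freeness}

From now on $L=\Qp$. If $G$ is uniform, then Lemma \ref{K} applies to
$(A_n,\|\cdot\|_n)$. The next lemma says that $\varprojlim^1K_1(A_n)=0$.

\begin{lem}\label{lim1}
Let $G$ be uniform, and let $\kappa_n\in K_1(A_n)$ for $n\geq1$. Then there are
$v_n\in A_n^\times$ with $\kappa_n=[v_n][v_{n+1}]^{-1}$ for all $n$.
\end{lem}
\begin{proof}
By Lemma \ref{K}, $\kappa_n=[cu]$ with $c\in K^\times$ and
$u=\sum c_\alpha\mathbf{b}^\alpha$, $\|u-1\|_n<1$. Let $u'$ be the sum of the
terms of $u$ with $|c_\alpha|\leq1$. Then $\|u'-1\|_j<1$ for all $j$, so $u'$
is a unit of $D(G,K)$.

The remaining terms have $|c_\alpha|\geq|\pi|^{-1}$ and
$|c_\alpha|\rho_n^{|\alpha|}<1$, so that $\rho_n^{|\alpha|}<|\pi|$. For
$j\leq n$ we have $\rho_j=\rho_n^{p^{n-j}}$, and hence
$|c_\alpha|\rho_j^{|\alpha|}\leq|\pi|^{p^{n-j}-1}$. Putting $\gamma_n=cu'$ and
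$w_n=(u')^{-1}u$, we obtain
\begin{equation*}
\kappa_n=[\gamma_nw_n],\qquad\gamma_n\in D(G,K)^\times,\qquad
\|w_n-1\|_j\leq|\pi|^{p^{n-j}-1}\quad(j\leq n).
\end{equation*}
So the product $w_nw_{n+1}w_{n+2}\cdots$ converges in $A_n^\times$, and we take
$v_n=(\gamma_1\cdots\gamma_{n-1})^{-1}w_nw_{n+1}\cdots$.
\end{proof}

Our main result is the following.

\begin{thm}\label{free}
Let $G$ be a uniform pro-$p$ group and $P$ a projective coadmissible
$D(G,K)$-module of rank $r$. Then $P\oplus D(G,K)^j$ is free of rank $r+j$
whenever $r+j>e$. In particular, $K_0(D(G,K))=\mathbb{Z}$, the module $P$ is
generated by $\max(r,e+1)$ elements, and $P$ is free if $r>e$.
\end{thm}
\begin{proof}
By Corollary \ref{sr} and (S1), it suffices to show that $P$ is stably free.
After adding a free module we may assume that $r\geq e+2$. By Lemma \ref{K},
Corollary \ref{sr} and (S1), each $P_n$ has a basis $\beta_n\in P_n^r$. The
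image of $\beta_{n+1}$ in $P_n^r$ is $g_n\beta_n$ for some $g_n\in\GL_r(A_n)$.

Apply Lemma \ref{lim1} to $\kappa_n=[g_n]$, and multiply the first member of
$\beta_n$ by $v_n$. The new transition matrices have trivial class in
$K_1(A_n)$, so they lie in $\E_r(A_n)$ by (S2). By Lemma \ref{glue} there is a
surjection $D(G,K)^r\to P$. Over each $A_n$ it becomes a surjection between
isomorphic noetherian modules, so it is an isomorphism.
\end{proof}

\begin{cor}\label{virt}
Let $G$ be a compact $p$-adic Lie group and $H$ an open uniform subgroup. A
coadmissible $D(G,K)$-module is projective if and only if it is free of finite
rank over $D(H^p,K)$. Equivalently, an admissible locally analytic
representation of $G$ is an injective object if and only if its restriction to
$H^p$ is isomorphic to $C^{an}(H^p,K)^t$ for some $t\geq0$.
\end{cor}
\begin{proof}
We may assume that $d\geq1$. By Theorems \ref{fg} and \ref{free}, a nonzero
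projective coadmissible module is stably free over $D(H,K)$, of some rank
$r\geq1$. Over $D(H^p,K)$ its rank is $p^dr>d\geq e$, so it is free.
Conversely, by averaging over $G/H^p$, any module $P$ is a direct summand of
$D(G,K)\otimes_{D(H^p,K)}P$. The second formulation follows by duality
\cite[Thm.\ 6.3]{ST}.
\end{proof}

\subsection{Modules of rank one}

The construction below is modelled on Stafford's stably free ideals in
enveloping algebras \cite{St2}. We have to show that such a module does not
become free over the much larger ring $D(G,K)$.

\begin{thm}\label{nonfree}
If $G$ is a nonabelian uniform pro-$p$ group, then there is a projective
coadmissible $D(G,K)$-module of rank one which is not free.
\end{thm}
\begin{proof}
Put $U=U(\fg_K)$. We first find $x\in\fh\setminus p\fh$ and $w\in U$ such that
$Ux+U(1+cw)=U$ for every $c\in K$.

Suppose that $\mathrm{ad}\,x$ is not nilpotent for some
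$x\in\fh\setminus p\fh$. Choose $0\neq y\in\fg$ and a polynomial $F$ with
$F(0)\neq0$ and $F(\mathrm{ad}\,x)(y)=0$. Then $F(x)(1+cy)\equiv F(0)$ modulo
$Ux$, so we take $w=y$.

Otherwise $\fg$ is nilpotent, by Engel's theorem. Then there are
$x\in\fh\setminus p\fh$ and $y\in\fg$ such that $z=[x,y]$ is nonzero and
central. We have $x(1+cyz)\equiv cz^2$ modulo $Ux$, and
$(1-cyz)(1+cyz)=1-c^2y^2z^2$. So we take $w=yz$.

Extend $x=x_1$ to a basis $x_1,\dots,x_d$ of $\fh$, and form $R=A_1$ using this
basis. Neither $y$ nor $z$ is a multiple of $x$. In the definition of $w$ we
replace them by their nonzero components in the span of $x_2,\dots,x_d$. This
does not change $w$ modulo $Ux$. Choose $c$ with $\|cw\|>1$, and put $a=x$ and
$b=1+cw$. Then $\sigma(a)$ is a polynomial in $X_1$ and $\sigma(b)$ is a
polynomial in $X_2,\dots,X_d$. They are coprime in $\gr R$, and neither has a
constant term.

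The module $P=\{(u,v)\in D(G,K)^2:ua+vb=0\}$ is stably free of rank one.
Suppose that it is free, with basis $(u,v)$. Among the solutions of
$u_0a+v_0b=1$ in $R$, choose one for which $\max(\|u_0a\|,\|v_0b\|)$ is
minimal. This is possible because these numbers are at least $1$ and lie in a
discrete set. The first matrix in the identity
\begin{equation*}
\begin{pmatrix}u_0&v_0\\u&v\end{pmatrix}
\begin{pmatrix}a&0\\b&1\end{pmatrix}
=\begin{pmatrix}1&v_0\\0&v\end{pmatrix}
\end{equation*}
lies in $\GL_2(R)$, since its rows form a basis of $R^2$. Let $Q$ be the skew
field of fractions of $R$. The symbol extends to a homomorphism
$Q^\times\to\mathrm{Frac}(\gr R)^\times$, which we compose with the Dieudonn\'e
determinant. By Lemma \ref{K}, the composite maps $\GL_2(R)$ into
$\sigma(K^\times)$. Hence $\sigma(v)=\varepsilon\sigma(a)$ for a unit
$\varepsilon$, and then $\sigma(u)=-\varepsilon\sigma(b)$.

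If $\max(\|u_0a\|,\|v_0b\|)=1$, then $1$ lies in the ideal generated by
$\sigma(a)$ and $\sigma(b)$, which is impossible. So the maximum exceeds $1$,
and $\sigma(u_0)\sigma(a)=-\sigma(v_0)\sigma(b)$. By coprimality there is
$h\in R$ with $\sigma(u_0)=\sigma(hu)$ and $\sigma(v_0)=\sigma(hv)$. The
solution $(u_0-hu,v_0-hv)$ then contradicts minimality.
\end{proof}

\begin{rem}
Theorems \ref{free} and \ref{nonfree} determine exactly the ranks in which
non-free modules occur when $G$ is uniform and $m\leq1$. For $m\geq2$ the
method cannot go further. Indeed, $A_n$ then maps onto the functions on a
closed polydisc of dimension $m$, where unimodular $m$-tuples are not dense.
The following questions remain open.
\end{rem}

\begin{que}
Let $G$ be a nonabelian uniform group with $m\geq2$. Is every projective
coadmissible $D(G,K)$-module of rank $r$ free for $2\leq r\leq m$?
\end{que}

\begin{que}
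Is the map $K_0(K\otimes_{o_K}o_K[[G]])\to K_0(D(G,K))$ bijective for every
compact $p$-adic Lie group $G$?
\end{que}

\begin{thebibliography}{99}

\bibitem{Ba} W.~Bartenwerfer, Holomorphe Vektorraumb\"undel auf offenen
Polyzylindern, \emph{J. reine angew. Math.} \textbf{326} (1981).

\bibitem{Bo} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3},
Springer, 1989.

\bibitem{C} T.~Csige, The Grothendieck group of completed distribution
algebras, arXiv:1601.02393.

\bibitem{G} L.~Gruson, Fibr\'es vectoriels sur un polydisque ultram\'etrique,
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{1} (1968), 45--89.

\bibitem{IKQS} G.~Ivanyos, M.~Karpinski, Y.~Qiao, M.~Santha, Generalized Wong
sequences and their applications to Edmonds' problems, \emph{J. Comput. System
Sci.} \textbf{81} (2015).

\bibitem{KPX} K.~S.~Kedlaya, J.~Pottharst, L.~Xiao, Cohomology of arithmetic
families of $(\varphi,\Gamma)$-modules, \emph{J. Amer. Math. Soc.} \textbf{27}
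(2014).

\bibitem{Ko} J.~Kohlhaase, Invariant distributions on $p$-adic analytic groups,
\emph{Duke Math. J.} \textbf{137} (2007).

\bibitem{L} M.~Lazard, Les z\'eros des fonctions analytiques d'une variable sur
un corps valu\'e complet, \emph{Publ. Math. IH\'ES} \textbf{14} (1962).

\bibitem{Ma} W.~S.~Martindale, Prime rings satisfying a generalized polynomial
identity, \emph{J. Algebra} \textbf{12} (1969).

\bibitem{MR} J.~C.~McConnell, J.~C.~Robson, \emph{Noncommutative Noetherian
rings}, Wiley, 1987.

\bibitem{Q} D.~Quillen, Higher algebraic $K$-theory I, in: Lecture Notes in
Math. \textbf{341}, Springer, 1973.

\bibitem{R} M.~A.~Rieffel, Dimension and stable rank in the $K$-theory of
$C^*$-algebras, \emph{Proc. London Math. Soc.} \textbf{46} (1983).

\bibitem{S} T.~Schmidt, Auslander regularity of $p$-adic distribution algebras,
\emph{Represent. Theory} \textbf{12} (2008); arXiv:math/0703464.

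\bibitem{ST} P.~Schneider, J.~Teitelbaum, Algebras of $p$-adic distributions
and admissible representations, \emph{Invent. Math.} \textbf{153} (2003).

\bibitem{St1} J.~T.~Stafford, Module structure of Weyl algebras, \emph{J.
London Math. Soc.} \textbf{18} (1978).

\bibitem{St2} J.~T.~Stafford, Stably free, projective right ideals,
\emph{Compositio Math.} \textbf{54} (1985).

\bibitem{SuT} T.~Sudo, H.~Takai, Stable rank of the $C^*$-algebras of nilpotent
Lie groups, \emph{Internat. J. Math.} \textbf{6} (1995).

\bibitem{Sw} R.~G.~Swan, The number of generators of a module, \emph{Math. Z.}
\textbf{102} (1967).

\bibitem{V} L.~N.~Vaserstein, On the stabilization of the general linear group
over a ring, \emph{Math. USSR Sbornik} \textbf{8} (1969).

\bibitem{Z} G.~Z\'abr\'adi, Generalized Robba rings (with an appendix by
P.~Schneider), \emph{Israel J. Math.} \textbf{191} (2012); arXiv:1006.4690.

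\end{thebibliography}
\end{document}
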